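\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\ind}{\mathop{\mathrm{ind}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\eop}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\begin{center}
{\Large GAP LABELLING FOR COCOMPACT LATTICES\\[2mm] OF HIGHER RANK}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the range of an invariant trace on the $K$-theory of a reduced crossed product by a cocompact lattice of arbitrary rank, where the Baum-Connes conjecture with coefficients is not available. For torsion-free lattices we prove Bellissard's gap-labelling formula for every invariant measure on every subshift with a safe symbol. For contractible subshifts it holds up to the order of a finite orbit. We also show that the range of the trace is the one predicted by Baum-Connes whenever the action and the trace are approximable by matrices in operator norm. The proofs use only exactness and the conjecture without coefficients.
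\end{abstract}

\noindent{\bf Keywords:} Gap labelling, trace conjecture, crossed products, exact groups.

\section{Introduction}

Let a countable group $\G$ act on a totally disconnected compact space $\Omega$, preserving a probability measure $\mu$. A covariant family of finite range Hamiltonians on $\ell^2\G$ is a self-adjoint element of the reduced crossed product $C(\Omega)\rtimes\G$. Its integrated density of states in a spectral gap is the value of the dual trace $\hat\mu$ on a projection. Bellissard's gap-labelling problem \cite{Be} asks whether these values are generated by the frequencies of local patterns:
\begin{equation}\label{GL}
\hat\mu\big(K_0(C(\Omega)\rtimes\G)\big)=\mu\big(C(\Omega,\zz)\big)\ .
\end{equation}
More generally, let $\tau$ be an invariant tracial state on a $\G$-algebra $A$. The \emph{trace conjecture with coefficients} asks whether all the values of $\hat\tau$ on $K_0(A\rtimes\G)$ are attained on the image of the Baum-Connes assembly map.

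The usual approach begins by identifying the $K$-theory with its topological counterpart. For $\zz^d$ this is the Thom isomorphism \cite{BBG,BO,KP}. For Bernoulli shifts and related systems, the computations of Cuntz-Echterhoff-Li \cite{CEL} and Chakraborty-Echterhoff-Kranz-Nishikawa \cite{CEKN} assume the Baum-Connes conjecture with coefficients. That conjecture holds for a-T-menable groups \cite{HK} and for hyperbolic groups \cite{L2}. It is open for lattices in simple groups of higher rank, where strong property (T) obstructs the known methods \cite{L1}. Recently Ma, Tiwari and Yu \cite{MTY} proved the conjecture \emph{without} coefficients for cocompact lattices in reductive groups. Their argument rests on a decay estimate for scalar functions on the group. Our purpose is to pass from their theorem to nontrivial coefficients, at the level of traces. We do so in two independent ways:

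\medskip
\noindent a) We replace the unit interval by the Cantor set of all subsets of $\G$, with endpoints $\emptyset$ and $\G$. Along such a homotopy the trace of a $K$-theory class changes by the integral of a continuous integer-valued function (theorem \ref{thom}). For torsion-free cocompact lattices this gives (\ref{GL}) for every invariant measure on a subshift with a safe symbol, and (\ref{GL}) up to a bounded denominator for contractible subshifts with a finite orbit (theorem \ref{tgap}). No approximation property of the measure is needed.

\medskip
\noindent b) We transport $K$-theory classes along matrix approximations of the action. This gives the trace conjecture for all \emph{matricial} invariant traces (theorem \ref{tmat}), and integrality of the trace for a class of amenable extensions which need not be residually finite (corollary \ref{clea}).

\medskip
The homotopies in a) come from the work of Poirier and Salo on contractible subshifts \cite{PS}. The M\"obius inversion we use is the one from the Hammersley-Clifford theorem \cite{Gr,CM}. The approximations in b) are a tracial version of Rainone's MF actions \cite{Ra}.

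These results fall short of the trace conjecture for arbitrary coefficients, which remains open for these groups. They do not compute the $K$-groups, and they do not reach non-uniform lattices such as $SL_n(\zz)$.

Section \ref{pre} collects the results we quote. Section \ref{coc} attaches an index cocycle to a $K$-theory class, and section \ref{hom} deduces the gap-labelling theorem. Matricial traces are treated in section \ref{mat}, and examples in section \ref{ex}.

Groups are countable, compact spaces are metrizable, tensor products are minimal and crossed products are reduced. Coefficient algebras are separable.

\section{Traces and exactness}\label{pre}

An invariant tracial state $\tau$ on a unital $\G$-algebra $A$ has a dual trace $\hat\tau(\sum a_gg)=\tau(a_e)$ on $A\rtimes\G$. We use the same symbol for the induced map $K_0\to\rr$. The canonical trace of $C^*_r\G$ is $\tau_\G$. We say that $\G$ has \emph{integral trace} if $\tau_\G(K_0(C^*_r\G))=\zz$. This property passes to subgroups, because $C^*_r\G'\subset C^*_r\G$ preserves the trace. By Atiyah's $L^2$-index theorem \cite{At}, $\tau_\G$ is integer-valued on the image of the assembly map when $\G$ is torsion-free.

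The group $\G$ is \emph{exact} if $-\rtimes\G$ preserves short exact sequences. Groups of finite asymptotic dimension are exact \cite{HR,Oz}. Our examples come from the following result.

\begin{theorem}[{\cite[Theorem 1.4]{MTY}}]\label{tmty}
Let a finitely generated group $\G$ act properly and cocompactly by isometries on a proper CAT(0) space of finite asymptotic Assouad-Nagata dimension. Then the reduced assembly map of $\G$, without coefficients, is an isomorphism.
\end{theorem}
This applies to symmetric spaces of noncompact type and to Bruhat-Tits buildings. All these groups are exact, and the torsion-free ones have integral trace.

\begin{lemma}\label{llim}
Let $\G$ be exact and let $P_1\supset P_2\supset\ldots$ be compact $\G$-spaces with intersection $P$. A class in $K_0(C(P_1)\rtimes\G)$ which vanishes over $P$ vanishes over some $P_n$.
\end{lemma}
\pf By exactness, $C(P_n)\rtimes\G$ is the quotient of $C(P_1)\rtimes\G$ by the ideal $C_0(P_1\setminus P_n)\rtimes\G$, and likewise for $P$. The union of these ideals is dense in $C_0(P_1\setminus P)\rtimes\G$. So $C(P)\rtimes\G$ is the inductive limit of the $C(P_n)\rtimes\G$, and $K_0$ is continuous. \eop

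Let $K\subset\G\setminus\{e\}$ be finite and symmetric. A set $C\subset\G$ is \emph{$K$-separated} if $g^{-1}h\notin K$ for all $g,h\in C$.

\begin{lemma}\label{lcol}
There is a random partition $\G=C_1\sqcup\ldots\sqcup C_N$ into $K$-separated sets, with $N=|K|+1$, whose law is invariant under left translations.
\end{lemma}
\pf Let $X$ be the free part of the shift $[0,1]^\G$; it has full product measure. Join $x$ to $k^{-1}x$ for $k\in K$. This Borel graph has degree $|K|$, so it has a proper Borel colouring $\kappa$ with $|K|+1$ colours \cite{KST}. Put $C_j=\{g:\kappa(g^{-1}x)=j\}$. \eop

Finally, let $J$ be an ideal in a $C^*$-algebra $B$, and let $p,p'$ be projections over $B$ whose difference has entries in $J$. By excision they define a class $[p,p']\in K_0(J)$. It is natural in the pair $(B,J)$ and maps to $[p]-[p']\in K_0(B)$. For the compact operators inside the bounded ones it is the relative index $\ind(p,p')\in\zz$. This index satisfies $\ind(p,p'')=\ind(p,p')+\ind(p',p'')$, and it equals the trace of $p-p'$ when this difference has finite rank \cite{ASS}.

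\section{The index cocycle}\label{coc}

Let $I=\{0,1\}^\G$ be the compact space of subsets of $\G$, on which $\G$ acts by left translation. In this section $Z$ is a totally disconnected compact $\G$-space and
$$B=C(I\times Z)\rtimes\G\ .$$

\subsection{Definition}

A point $w$ of a compact $\G$-space gives a representation $\pi_w$ of the crossed product on $\ell^2\G$:
$$\pi_w(f)\delta_h=f(hw)\delta_h\ ,\qquad \pi_w(g)\delta_h=\delta_{gh}\ .$$
The unitary $\delta_h\mapsto\delta_{hg^{-1}}$ conjugates $\pi_w$ to $\pi_{gw}$.

Suppose that $t,t'\in I$ have finite symmetric difference. If $f\in C(I\times Z)$ depends on only finitely many coordinates of $I$, then $f(ht,hz)=f(ht',hz)$ for all but finitely many $h$. By density, $\pi_{t,z}(b)-\pi_{t',z}(b)$ is compact for every $b\in B$. For a projection $p$ over $B$ we can therefore set
$$c_p(t,t';z)=\ind\big(\pi_{t,z}(p),\pi_{t',z}(p)\big)\ .$$
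This is the pairing with a Fredholm module, so it defines an additive map $y\mapsto c_y$ on $K_0(B)$. One has
\begin{equation}\label{cocy}
c_y(t,t'';z)=c_y(t,t';z)+c_y(t',t'';z)\ ,\qquad c_y(gt,gt';gz)=c_y(t,t';z)\ .
\end{equation}
A function $F\in C(I\times Z,\zz)=K_0(C(I\times Z))$ has a class $[F]\in K_0(B)$. Writing $F$ as a combination of indicator functions of clopen sets, we find
\begin{equation}\label{cF}
c_{[F]}(t,t';z)=\sum_{h\in\G}\big(F(ht,hz)-F(ht',hz)\big)\ .
\end{equation}

Consider the compact spaces
$$P=\{(t,t',z):|t\triangle t'|\le1\}\ ,\qquad U_e=\{(t,t',z):t\triangle t'=\{e\}\}\ ,$$
and the equivariant maps $r(t,t',z)=(t,z)$ and $r'(t,t',z)=(t',z)$.

\begin{lemma}\label{lP}
For $y\in K_0(B)$, the function $c_y$ is continuous on $U_e$. If it vanishes there, then $r^*y=r'^*y$ in $K_0(C(P)\rtimes\G)$.
\end{lemma}
\pf The set $U_e$ is clopen in $P$, and $U=\{t\ne t'\}\subset P$ is the disjoint union of the $gU_e$. Hence
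$$J:=C_0(U)\rtimes\G\cong C(U_e)\otimes{\cal K}(\ell^2\G)\ ,$$
where evaluation at $w\in U_e$ is $\pi_w$. Since $U_e$ is totally disconnected, $K_0(J)=C(U_e,\zz)$.

For $f\in C(I\times Z)$ the function $f\circ r-f\circ r'$ lies in $C_0(U)$. Thus $r^*b-r'^*b\in J$ for all $b\in B$, and a projection $p$ over $B$ defines a class $[r^*p,r'^*p]\in C(U_e,\zz)$. By naturality under $\pi_w$, this function is $c_p$. Its image in $K_0(C(P)\rtimes\G)$ is $r^*[p]-r'^*[p]$. Both assertions follow by additivity. \eop

\subsection{A potential for the cocycle}

\begin{proposition}\label{ppot}
Let $\G$ be torsion-free and $y\in K_0(B)$. There is $F\in C(I\times Z,\zz)$ such that $F(\emptyset,\cdot)=0$ and $c_y=c_{[F]}$ on $U_e$.
\end{proposition}
\pf For a finite set $S\subset\G$ put
$$V(S,z)=\sum_{T\subset S}(-1)^{|S\setminus T|}\,c_y(T,\emptyset;z)\ .$$
By (\ref{cocy}) and lemma \ref{lP}, $V(S,\cdot)$ is continuous, $V(gS,gz)=V(S,z)$, and $V(\emptyset,z)=0$. M\"obius inversion gives, for finite $T$,
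\begin{equation}\label{mob}
c_y(T,\emptyset;z)=\sum_{S\subset T}V(S,z)\ .
\end{equation}
The function $c_y$ is locally constant on the compact space $U_e$. So there is a finite set $L\ni e$ such that $c_y(t\cup\{e\},t\setminus\{e\};z)$ depends only on $t\cap L$ and $z$. If $e\in S$, then
$$V(S,z)=\sum_{T\subset S\setminus\{e\}}(-1)^{|S\setminus T|-1}\,c_y(T\cup\{e\},T;z)\ .$$
If moreover $S$ contains some $g\notin L$, the terms indexed by $T$ and $T\triangle\{g\}$ cancel. By equivariance, $V(S,\cdot)$ therefore vanishes unless $S$ is a translate of a nonempty subset of $L$.

Let $S_1,\ldots,S_m$ represent the $\G$-orbits of such sets, and define
$$F(t,z)=\sum_{i:\ S_i\subset t}V(S_i,z)\ .$$
The stabilizer of a nonempty finite set is finite, hence trivial. Each translate of $S_i$ is thus of the form $h^{-1}S_i$ for a unique $h$. For finite $T$, equations (\ref{cF}) and (\ref{mob}) give
$$c_{[F]}(T,\emptyset;z)=\sum_i\ \sum_{h:\ h^{-1}S_i\subset T}V(h^{-1}S_i,z)=c_y(T,\emptyset;z)\ .$$
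By (\ref{cocy}) the two cocycles agree on all pairs of finite sets. Such pairs are dense in $U_e$, and both cocycles are continuous there. \eop

\section{Homotopy invariance}\label{hom}

The subsets $\emptyset$ and $\G$ are fixed points of $I$. Restricting $y\in K_0(B)$ to them gives two classes $y_0,y_1\in K_0(C(Z)\rtimes\G)$, respectively.

\begin{theorem}\label{thom}
Let $\G$ be exact and torsion-free, and let $y\in K_0(C(I\times Z)\rtimes\G)$. There is $f\in C(Z,\zz)$ such that
$$\hat\zeta(y_1)-\hat\zeta(y_0)=\int_Zf\,d\zeta$$
for every invariant probability measure $\zeta$ on $Z$.
\end{theorem}
\pf Take $F$ from proposition \ref{ppot} and put $y'=y-[F]$. By lemma \ref{lP}, $r^*y'=r'^*y'$ over $P$. Let $K_n$ be an increasing sequence of finite symmetric sets with union $\G\setminus\{e\}$, and let
$$P_n=\{(t,t',z):t\triangle t'\ \hbox{is $K_n$-separated}\}\ .$$
These compact $\G$-spaces decrease to $P$. By lemma \ref{llim}, $r^*y'=r'^*y'$ over some $P_n$. Consequently, for every invariant probability measure $m$ on $P_n$,
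\begin{equation}\label{marg}
\widehat{r_*m}(y')=\hat m(r^*y')=\hat m(r'^*y')=\widehat{r'_*m}(y')\ .
\end{equation}

Let $C_1,\ldots,C_N$ be the random partition of lemma \ref{lcol} for $K_n$, and put $t_j=C_1\cup\ldots\cup C_j$. Then $t_0=\emptyset$ and $t_N=\G$. Choose $z$ independently, with law $\zeta$. The law of $(t_j,t_{j-1},z)$ is an invariant measure on $P_n$. By (\ref{marg}), the value on $y'$ of the trace dual to the law of $(t_j,z)$ does not depend on $j$. Comparing $j=N$ with $j=0$ gives
$$\hat\zeta(y_1)-\int_Z F(\G,z)\,d\zeta(z)=\hat\zeta(y_0)\ ,$$
and we take $f=F(\G,\cdot)$. \eop

\begin{definition}
A compact $\G$-space $\Omega$ \emph{contracts to a finite orbit} $O\subset\Omega$ if there is a continuous equivariant map $h:I\times\Omega\times O\to\Omega$ with $h(\G,\omega,o)=\omega$ and $h(\emptyset,\omega,o)=o$.
\end{definition}
A subshift is contractible in the sense of \cite{PS} when such a map exists with $O$ replaced by all of $\Omega$. It then contracts to each of its finite orbits.

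\begin{theorem}\label{tgap}
Let $\G$ be an exact torsion-free group with integral trace, for instance a torsion-free group as in theorem \ref{tmty}. Let $\Omega$ be a totally disconnected compact $\G$-space which contracts to a finite orbit of cardinality $d$. Then for every invariant probability measure $\mu$,
$$\mu\big(C(\Omega,\zz)\big)\ \subset\ \hat\mu\big(K_0(C(\Omega)\rtimes\G)\big)\ \subset\ \tfrac1d\,\mu\big(C(\Omega,\zz)\big)\ .$$
In particular (\ref{GL}) holds if $\Omega$ contracts to a fixed point, or to several finite orbits whose cardinalities have greatest common divisor one.
\end{theorem}
\pf The first inclusion comes from $C(\Omega)\subset C(\Omega)\rtimes\G$. For the second, let $x\in K_0(C(\Omega)\rtimes\G)$ and let $\nu$ be the uniform measure on the orbit $O\cong\G/\G'$. Apply theorem \ref{thom} with $Z=\Omega\times O$, $\zeta=\mu\otimes\nu$ and $y=h^*x$. We obtain $f\in C(\Omega\times O,\zz)$ with
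$$\hat\mu(x)=\hat\nu(x)+\frac1d\sum_{o\in O}\int_\Omega f(\omega,o)\,d\mu(\omega)\ .$$
The trace $\hat\nu$ factors through the normalized canonical trace of $C(O)\rtimes\G\cong M_d(C^*_r\G')$. Since $\G'$ has integral trace, $\hat\nu(x)\in\frac1d\zz$. Hence $d\,\hat\mu(x)\in\mu(C(\Omega,\zz))$. The last assertion follows from B\'ezout's identity. \eop

\section{Matricial traces}\label{mat}

In this section torsion is allowed. We fix an exact group $\G$ and a homomorphism $q:G\to\G$ with amenable kernel. The main case is $G=\G$.

\subsection{The $\gamma$-element}

An exact group embeds coarsely into Hilbert space \cite{Oz}, so it has a $\gamma$-element \cite{Tu}; for lattices in Lie groups this is due to Kasparov \cite{Ka}. The class $\gamma\in KK^\G(\cc,\cc)$ factors through a proper $\G$-algebra ${\cal P}$. For each $\G$-algebra $D$ it acts on $K_*(D\rtimes\G)$, naturally in $D$, as an idempotent whose range is the image of the assembly map.

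Represent $\gamma$ by a graded Hilbert space $H$, a unitary representation $v$ and an operator $T$. For a unital $G$-algebra $A$, the class $q^*\gamma$ acts on $K_*(A\rtimes G)$ through the Kasparov bimodule
\begin{equation}\label{bim}
\big(H\otimes(A\rtimes G)\ ,\quad ag\mapsto v_{q(g)}\otimes ag\ ,\quad T\otimes1\big)\ .
\end{equation}
We denote this action by $x\mapsto\gamma x$ as well.

\begin{lemma}\label{lass}
Every class $\gamma x$ lies in the image of the assembly map of $G$ with coefficients in $A$.
\end{lemma}
\pf The preimages under $q$ of finite subgroups are amenable, so they satisfy the Baum-Connes conjecture with coefficients \cite{HK}. By the extension theorem of \cite{CE}, the conjecture for $G$ with coefficients in $A\otimes{\cal P}$ then reduces to the twisted conjecture for $q(G)$ with coefficients in $(A\otimes{\cal P})\rtimes\ker q$. The latter holds because this algebra is proper \cite{CEM}. Now $\gamma x$ is the image of a class in $K_*((A\otimes{\cal P})\rtimes G)$ under an element of $KK^G(A\otimes{\cal P},A)$, and the assembly map is natural for such elements. \eop

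\subsection{Approximation}

Given positive integers $d_k$, let ${\cal Q}=\prod M_{d_k}/\bigoplus M_{d_k}$. Let $\tr$ be the limit of the normalized traces $\tr_k$ along a free ultrafilter.

\begin{definition}
An invariant tracial state $\tau$ on a unital $G$-algebra $A$ is \emph{matricial} if, for some $(d_k)$, there are a unital $*$-homomorphism $\pi:A\to{\cal Q}$ and a homomorphism $u:G\to U({\cal Q})$ such that
$$u_g\pi(a)u_g^*=\pi(g\cdot a)\ ,\qquad \tr(\pi(a)u_n)=\delta_{n,e}\,\tau(a)$$
for all $a\in A$, $g\in G$ and $n\in\ker q$.
\end{definition}
For $G=\G$ the second condition is just $\tr\circ\pi=\tau$. We do not require $u$ to extend to the reduced $C^*$-algebra.

\begin{theorem}\label{tmat}
Let $\G$ be exact, and suppose that its assembly map without coefficients is onto $K_0(C^*_r\G)$. If $\tau$ is matricial, then
$$\hat\tau(x)=\hat\tau(\gamma x)\qquad\hbox{for all }x\in K_0(A\rtimes G)\ .$$
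In particular, every value of $\hat\tau$ on $K_0(A\rtimes G)$ is attained on the image of the assembly map.
\end{theorem}
\pf Write $C=C^*_r\G$. Let $D\subset{\cal Q}$ be the $C^*$-algebra generated by $\pi(A)$ and $u(G)$, and let $E$ be its preimage in $\prod M_{d_k}$. Both are separable. We give them the trivial $\G$-action, so that their crossed products are $D\otimes C$ and $E\otimes C$.

By Fell's absorption principle, $ag\mapsto\pi(a)u_g\otimes g$ defines a homomorphism $A\rtimes G\to D\otimes C^*_rG$. Since $\ker q$ is amenable, $q$ extends to a map $C^*_rG\to C$. We obtain a unital homomorphism
$$\Phi:A\rtimes G\to D\otimes C\ ,\qquad\Phi(ag)=\pi(a)u_g\otimes q(g)\ ,$$
with $(\tr\otimes\tau_\G)\circ\Phi=\hat\tau$. The push-forward of (\ref{bim}) along $\Phi$ is the module $H\otimes D\otimes C$, with left action $ag\mapsto v_{q(g)}\otimes\Phi(ag)$ and operator $T\otimes1$. This is also the pull-back along $\Phi$ of the bimodule defining $\gamma$ on $D\otimes C$. Hence $\Phi_*(\gamma x)=\gamma\Phi_*(x)$.

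Next, every projection $p$ over $D\otimes C$ lifts to a projection over $E\otimes C$. Indeed, let $a$ be a self-adjoint lift. By exactness, $a^2-a$ has entries in $\bigoplus_k M_{d_k}\otimes C$. After setting finitely many coordinates of $a$ equal to zero, we have $\|a^2-a\|<1/4$. Then $1_{(1/2,\infty)}(a)$ is a projection lifting $p$.

So $\Phi_*(x)$ lifts to a class $w\in K_0(E\otimes C)$. By hypothesis $\gamma$ is the identity on $K_0(C)$, hence on each $K_0(M_{d_k}\otimes C)$. By naturality, $w-\gamma w$ vanishes in every coordinate, and
$$(\tr_k\otimes\tau_\G)(w-\gamma w)=0\qquad\hbox{for all }k\ .$$
Along the ultrafilter these tracial states converge pointwise on $E\otimes C$ to the pull-back of $\tr\otimes\tau_\G$. Therefore $\hat\tau(x-\gamma x)=0$. The last assertion follows from lemma \ref{lass}. \eop

\section{Examples}\label{ex}

From now on $\G$ is a group as in theorem \ref{tmty}, for instance a cocompact lattice in $SL_n(\rr)$ or $SL_n({\mathbb Q}_p)$.

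\subsection{Lattice gases and colourings}

Let $\Omega\subset{\sf A}^\G$ be a subshift over a finite alphabet. A letter $0$ is \emph{safe} if replacing any letters of a configuration in $\Omega$ by $0$ gives a configuration in $\Omega$. Full shifts, hard-core gases and Widom-Rowlinson models have a safe symbol. We do not assume that $\Omega$ is of finite type.

\begin{corollary}
If $\G$ is torsion-free and $\Omega$ has a safe symbol, then (\ref{GL}) holds for every invariant probability measure on $\Omega$.
\end{corollary}
\pf Keep the letters of $\omega$ on $t$ and replace the others by $0$. This contracts $\Omega$ to a fixed point, so theorem \ref{tgap} applies. \eop

Thus the gap labels of the hard-core gas are generated by the probabilities of local patterns, in every invariant Gibbs state and at every fugacity.

Now let $\Omega$ be the space of proper $k$-colourings of a Cayley graph of $\G$ of degree $\Delta<k$. It has no safe symbol. Given $(t,\omega,\omega')$, colour the sites of $t$ by $\omega$. Colour by $\omega'$ the sites outside $t$ with no neighbour in $t$. Fill in the other sites in $k$ rounds: in round $j$, each uncoloured site of $\omega'$-colour $j$ takes the least colour not yet used by its neighbours. Sites treated in the same round are not adjacent, so the result is a proper colouring. The rule is local and equivariant, and it shows that $\Omega$ is contractible.

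If $\G$ is residually finite, colouring a suitable finite quotient of the graph gives a finite orbit. For torsion-free $\G$, theorem \ref{tgap} then determines the gap labels of all invariant measures up to a single denominator.

\subsection{Noncommutative tori}

Let $\G$ act linearly on $\zz^m$, preserving an integral alternating form $b$. For $\theta\in\rr$, let $A_\theta$ be the universal $C^*$-algebra generated by unitaries $W_\xi$, $\xi\in\zz^m$, with $W_\xi W_\eta=e^{\pi i\theta b(\xi,\eta)}W_{\xi+\eta}$. The group acts by $g\cdot W_\xi=W_{g\xi}$ and preserves the trace $\tau(W_\xi)=\delta_{\xi,0}$.

\begin{corollary}
The trace conjecture holds for $(A_\theta,\G,\tau)$, for every $\theta$.
\end{corollary}
\pf Choose integers $a_k$ with $a_k/k\to\theta$. On $\ell^2((\zz/2k)^m)$ put
$$W_\xi\delta_\eta=e^{\pi ia_kb(\xi,\eta)/k}\,\delta_{\xi+\eta}\ ,\qquad u_g\delta_\eta=\delta_{g\eta}\ .$$
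These operators are covariant, and they satisfy the relations of $A_\theta$ in the limit. For $\xi\ne0$ the trace of $W_\xi$ vanishes when $k$ is large. So $\tau$ is matricial and theorem \ref{tmat} applies. \eop

\subsection{Amenable extensions}

A group $G$ is \emph{locally embeddable into amenable groups} if every finite subset admits an injection into an amenable group which preserves all products defined within that subset.

\begin{corollary}\label{clea}
Let $G$ be torsion-free and locally embeddable into amenable groups. If there is a homomorphism $G\to\G$ with amenable kernel, then $G$ has integral trace. In particular $C^*_rG$ has no projection other than $0$ and $1$.
\end{corollary}
\pf Exhaust $G$ by finite symmetric sets $F_k\ni e$, with local embeddings $\iota_k:F_k\to H_k$ into countable amenable groups. The canonical trace of $C^*_rH_k$ is quasidiagonal \cite{TWW}. So there is a unital completely positive map $\phi_k:C^*_rH_k\to M_{d_k}$ which is multiplicative in norm and trace-preserving on $\iota_k(F_k)$, up to $1/k$. The sequences $u_g=(\phi_k(\iota_k(g)))_k$ define a homomorphism $G\to U({\cal Q})$ with $\tr(u_g)=\delta_{g,e}$.

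By theorem \ref{tmat} with $A=\cc$, all values of $\tau_G$ are attained on the image of the assembly map. They are integers by Atiyah's theorem. The last assertion follows because $\tau_G$ is faithful. \eop

For example, let $\G$ be torsion-free and residually finite, and let $N$ be any torsion-free amenable group. A finite subset of $N\wr\G$ involves finitely many coordinates, so it embeds locally into $N\wr(\G/\G')$ for some normal subgroup $\G'$ of finite index. The corollary therefore applies to $N\wr\G$ and all its subgroups, whether or not $N$ is residually finite.

\end{document}
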